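\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cs{\mathbin{\#}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HFT}{HFT}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\HFL}{\widehat{\operatorname{HFL}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Chiral smoothings of torus knots and algebraic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which torus knots can be turned into their mirror images by smoothing one crossing? Zekovi\'c showed that $T(2,5)$ can, and Livingston ruled out every other nontrivial $T(2,m)$ except $T(2,9)$. We prove that, up to mirror image, $T(2,5)$ is the only example among all nontrivial torus knots $T(p,q)$, and more generally among all nontrivial algebraic knots. The main tool is an inequality that holds for any two knots related by a smoothing: the ranks of their knot Floer homology groups bound the coefficients of the two-variable Alexander polynomial of an associated link. It implies that an L--space knot with a chiral smoothing has knot Floer homology of rank $|\sigma|+1$ and satisfies $4a_2 \ge |\sigma|(|\sigma|-1)$, where $\sigma$ is the signature and $a_2$ is the second coefficient of the Conway polynomial.
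\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For which $p$ and $q$ does the torus knot $T(p,q)$ have a diagram that becomes a diagram of $T(p,-q)$ when one crossing is smoothed? Following Livingston~\cite{Liv}, a smoothing that takes a knot to its mirror image is called a {\it chiral smoothing}. The same operation appears as a chirally cosmetic banding in~\cite{IJ}, and it is a special case of the $H(2)$ move~\cite{AK,HNT}.

The knot $T(2,5)$ has a chiral smoothing, found by Zekovi\'c~\cite{Zek}. Moore and Vazquez~\cite{MV} excluded the other nontrivial knots $T(2,m)$ with $m$ square-free, and Livingston~\cite{Liv} used Casson-Gordon invariants to exclude all remaining $m$ other than $9$. The exclusion of $T(2,9)$ was announced in~\cite{Yang} (see also~\cite{Ito}), but the later paper of Wu and Yang~\cite{WY}, which extends Livingston's theorem to two-strand torus links, lists that case as unresolved. Less is known when there are more than two strands. The upsilon invariant and Casson-Gordon computations eliminate many such knots in~\cite{Liv}, but leave infinitely many, including $T(3,7)$ and $T(4,5)$. The computations there suggest that $T(2m,n)$ has no chiral smoothing once $n$ is large.

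We answer the question completely: {\it up to mirror image, $T(2,5)$ is the only nontrivial torus knot that supports a chiral smoothing} (Theorem~\ref{thm:torus}).

The obstructions in~\cite{Liv} come from a M\"obius band bounded by $K \cs K$, and those in~\cite{MV,WY} come from Dehn surgery on the two-fold branched cover. We work instead with a two-component link $L$ obtained by adding a half twist to the band. The twist can be chosen so that the linking number of $L$ is $|\sigma(K)|$, and this is the sum of the coefficients of $\Delta_L(t_1,t_2)$. Using Zibrowius's immersed curve invariant of tangles~\cite{Zib1,Zib2}, we show that the sum of the absolute values of these coefficients is at most the rank of $\HFK(K)$. For an L--space knot the two numbers are so close that no coefficient can be negative. The Torres formula and an identity of Kanenobu then force $a_2(K)$ to be large. Of the nontrivial torus knots, only $T(2,5)$ and $T(3,7)$ meet the resulting conditions, and Levine-Tristram signatures eliminate the second.

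The method gives more:
\begin{itemize}
\item The classification holds for all algebraic knots (Theorem~\ref{thm:algebraic}).
\item Every knot with a chiral smoothing satisfies $\dim \HFK(K) \ge |\sigma(K)|+1$ (Theorem~\ref{thm:obstruction}). For L--space knots equality holds, and $4a_2(K) \ge |\sigma(K)|(|\sigma(K)|-1)$ (Corollary~\ref{cor:lspace}).
\item The bound on $\Delta_L$ applies to any pair of knots related by a smoothing (Theorem~\ref{thm:norm}).
\end{itemize}
The last section treats algebraic knots and some other examples. We do not obtain a classification for all L--space knots.

Throughout, positive torus knots have negative signature, $a_2(K)$ is the coefficient of $z^2$ in the Conway polynomial $\nabla_K(z)$, and $\rk(K)$ is the dimension of $\HFK(K)$ over $\F = \Z/2\Z$.

\section{Linking numbers and Alexander polynomials}\label{sec:links}

Let $K$ and $J$ be knots related by smoothing a crossing. A crossing and its smoothing are rational tangles whose slopes are at distance one. After changing coordinates on the boundary sphere, we may therefore assume that $K$ and $J$ are obtained from one four-ended tangle $T$ by filling in the two crossingless tangles, of slopes $0$ and $\infty$. Both fillings are knots, so $T$ consists of two arcs, each joining diagonally opposite ends.

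Filling in a single crossing $X$, of slope $\pm1$, produces a link of two components. An orientation of $K$ orients both of these links. Call them $L_+$ and $L_-$, according to the sign of $X$. Their components have the same knot types, denoted $K_1$ and $K_2$. The oriented smoothing of $X$ is $K$; if the orientation of $K_2$ is reversed, the oriented smoothing of $X$ is $J$. Set
$$\ell = \lk(L_+), \quad \text{so that} \quad \lk(L_-) = \ell-1.$$

\begin{lemma}\label{lem:lk}
The integer $\frac12(\sigma(J) - \sigma(K))$ equals $\ell$ or $\ell-1$.
\end{lemma}

\begin{proof}
Let $L = L_\pm$, and let $L'$ be $L$ with $K_2$ reversed. By Murasugi~\cite{Mur}, $\sigma(L') = \sigma(L) + 2\lk(L)$. An oriented smoothing changes the signature by at most one, so $|\sigma(J) - \sigma(K) - 2\lk(L)| \le 2$. The given integer is thus within one of both $\ell$ and $\ell-1$.
\end{proof}

The next identity is a form of a formula of Kanenobu~\cite{Kan}. We include a proof.

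\begin{lemma}\label{lem:a2}
$a_2(K) + a_2(J) = 2a_2(K_1) + 2a_2(K_2) + \frac12\ell(\ell-1)$.
\end{lemma}

\begin{proof}
Crossing changes convert $T$ into a one-crossing tangle. For that tangle all four knots are trivial and $\ell \in \{0,1\}$, so the identity holds. It remains to compare the two sides when a crossing $Y$ of $T$ is changed from negative to positive. Recall that such a change in a knot increases $a_2$ by the linking number of the oriented smoothing.

Suppose $Y$ is a self-crossing of $K_1$; the case of $K_2$ is the same. Smoothing $Y$ splits $K_1$ into a loop $C$ that misses $X$ and a second loop $C'$. The changes in $a_2(K)$, $a_2(J)$ and $a_2(K_1)$ are
$$\lk(C,C') + \lk(C,K_2), \qquad \lk(C,C') - \lk(C,K_2), \qquad \lk(C,C').$$
The other terms are unchanged, so both sides increase by $2\lk(C,C')$.

Suppose $Y$ is a crossing between $K_1$ and $K_2$. Let $x_i$ be the arc of $K_i$ from $X$ to $Y$, and $y_i$ the arc from $Y$ to $X$. Write $\langle\,\cdot\,,\cdot\,\rangle$ for half the signed count of crossings between arcs, omitting $X$ and $Y$. Smoothing $Y$ in $K$ gives the components $x_1+y_2$ and $x_2+y_1$. In $J$ the crossing $Y$ changes from positive to negative, and smoothing it gives $x_1-x_2$ and $y_1-y_2$. The left side therefore increases by
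$$\langle x_1+y_2,\, x_2+y_1\rangle - \langle x_1-x_2,\, y_1-y_2\rangle = \langle x_1+y_1,\, x_2+y_2\rangle.$$
This is the value of $\ell$ before the change, since $X$ and $Y$ then have opposite signs. The change replaces $\ell$ by $\ell+1$, so the right side also increases by $\ell$.
\end{proof}

For a two-component link $L = K_1 \cup K_2$ with linking number $\lambda$, let $\Delta_L(t_1,t_2) \in \Z[t_1^{\pm1/2}, t_2^{\pm1/2}]$ be the Alexander polynomial in Conway's normalization~\cite{Har}. It is invariant under $(t_1,t_2) \mapsto (t_1^{-1},t_2^{-1})$, and reversing $K_2$ replaces it by $-\Delta_L(t_1,t_2^{-1})$. With $z = t^{1/2}-t^{-1/2}$, we have $\nabla_L(z) = z\Delta_L(t,t)$. The Torres formula reads
\begin{equation}\label{eq:torres}
\Delta_L(t,1) = \frac{t^{\lambda/2}-t^{-\lambda/2}}{t^{1/2}-t^{-1/2}}\,\Delta_{K_1}(t).
\end{equation}
In particular, $\Delta_L(1,1) = \lambda$. The Conway skein relation at $X$, applied with each of the two orientations, gives
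\begin{equation}\label{eq:skein}
\Delta_{L_+}(t,t) - \Delta_{L_-}(t,t) = \Delta_K(t), \qquad \Delta_{L_+}(t,t^{-1}) - \Delta_{L_-}(t,t^{-1}) = \Delta_J(t).
\end{equation}

For $f = \sum c_x t^x$, put $\mu(f) = \sum c_x x^2$. This is the second derivative of $f(e^h)$ at $h=0$. Since $\Delta_{K_1}(e^h) = 1 + a_2(K_1)h^2 + \cdots$, Equation~\eqref{eq:torres} yields
\begin{equation}\label{eq:moment}
\mu\big(\Delta_L(t,1)\big) = \frac{\lambda(\lambda^2-1)}{12} + 2\lambda\, a_2(K_1).
\end{equation}
The corresponding formulas hold for $K_2$.

\begin{lemma}\label{lem:positive}
If $\lambda>0$ and $\Delta_L$ has no negative coefficient, then $a_2(K_1) \ge 0$ and $a_2(K_2) \ge 0$.
\end{lemma}

\begin{proof}
We can write $\Delta_L(t,1) = t^{x_1} + \cdots + t^{x_\lambda}$ with $x_1 \le \cdots \le x_\lambda$. By~\eqref{eq:torres}, the exponents differ by integers and the sum is divisible by $1+t+\cdots+t^{\lambda-1}$. Reducing modulo $t^\lambda-1$ shows that the integers $x_i-x_1$ represent each residue class modulo $\lambda$ exactly once. So the $x_i$ are distinct, and
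$$\lambda \sum_i x_i^2 \ \ge\ \sum_{i<j}(x_j-x_i)^2 \ \ge\ \sum_{i<j}(j-i)^2 \ =\ \frac{\lambda^2(\lambda^2-1)}{12}.$$
Now~\eqref{eq:moment} gives $a_2(K_1) \ge 0$. The argument for $K_2$ is identical.
\end{proof}

\section{Immersed curves and the size of the Alexander polynomial}\label{sec:curves}

Let $\|f\|$ denote the sum of the absolute values of the coefficients of a Laurent polynomial $f$. Our goal in this section is to bound $\|\Delta_{L_\pm}\|$. For a two-component link $L$, the graded Euler characteristic of link Floer homology is~\cite{OS2}
\begin{equation}\label{eq:euler}
\chi\big(\HFL(L)\big) = (1-t_1)(1-t_2)\Delta_L(t_1,t_2),
\end{equation}
up to sign and multiplication by a monomial. Manolescu's exact triangle~\cite{Man} bounds the dimension of $\HFL(L_\pm)$, and hence the norm of this product. That is not enough, because the product can involve cancellation. We will divide by $(1-t_1)(1-t_2)$ one immersed curve at a time. These curves were applied earlier to L--space knots, for a different purpose, by Lidman, Moore and Zibrowius~\cite{LMZ}.

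Let $S$ be the four-punctured boundary sphere of $T$, with its usual covering $\R^2 \setminus \Z^2 \to S$. For $\alpha \in \Q \cup \{\infty\}$ there are two kinds of closed curves of slope $\alpha$ in $S$.
\begin{itemize}
\item The {\it rational} curve $c_\alpha$ is the embedded curve that lifts to a straight line of slope $\alpha$. It bounds a disk separating the strands of the rational filling of slope $\alpha$.
\item A {\it special} curve of index $n \ge 1$ is a primitive curve with a lift that follows a line of slope $\alpha$ through lattice points, passing $2n$ consecutive lattice points on one side, the next $2n$ on the other side, and so on. (These are called irrational in~\cite[Definition 0.3]{Zib2}.)
\end{itemize}
The following theorem collects what we need about the invariant $\HFT(T)$. Part (a) is~\cite[Theorem 0.5]{Zib2} and part (b) is~\cite[Theorem 5.9]{Zib1}. Parts (c) and (d) are the rules for computing the graded Floer homology of curves; see~\cite[Sections 4 and 5]{Zib1} and the review in~\cite[Section 3]{LMZ}. Our Alexander gradings are half of those in~\cite{Zib1}.

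\begin{theorem}[Zibrowius]\label{thm:zib}
Associated to $T$ is a finite collection $\HFT(T)$ of immersed closed curves $\gamma$ in $S$, each carrying a local system $E_\gamma$ of finite dimension over $\F$. Only its gradings depend on the orientation of $T$.
\begin{enumerate}[(a)]
\item Each $\gamma$ is rational or special.
\item Let $L$ be the filling of $T$ of slope $\beta$. If $L$ is a knot, then $\bigoplus_\gamma \HF(c_\beta,\gamma)$ has dimension $2\rk(L)$. If $L$ has two components, then this sum is isomorphic to $\HFL(L)$, respecting the relative $\delta$--grading and the relative Alexander grading $A = (A_1,A_2) \in H_1(S^3 \setminus L) = \Z^2$. The homological grading is $A_1+A_2-\delta$.
\item If $\gamma$ and $c_\beta$ are not homotopic and intersect minimally, then $\HF(c_\beta,\gamma)$ consists of one copy of $E_\gamma$ for each intersection point. If they are homotopic, it is the homology of a complex consisting of two copies of $E_\gamma$, in the same Alexander grading and adjacent homological gradings.
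\item Suppose that intersection points $x$ and $y$ are the corners of a bigon containing exactly one puncture, with the side on $\gamma$ running counterclockwise from $x$ to $y$. Then $\delta(x) = \delta(y)$ and, up to an overall sign convention, $A(y)-A(x)$ is the homology class of a small counterclockwise loop about that puncture.
\end{enumerate}
\end{theorem}

Write $d(p/q,\,p'/q') = |pq'-p'q|$ for the distance between slopes. Define the {\it weight} $w(\gamma)$ to be $\dim E_\gamma$ if $\gamma$ is rational, and $2n \dim E_\gamma$ if $\gamma$ is special of index $n$.

A curve $\gamma$ of slope $\alpha$ can be drawn in a thin disk neighborhood $N$ of a straight arc $e$ of slope $\alpha$ joining two punctures. If $\beta \ne \alpha$, then $c_\beta$ meets $N$ in $d(\alpha,\beta)$ parallel {\it cross arcs}, each separating the ends of $e$. The curve $\gamma$ meets each cross arc twice in the rational case and $4n$ times in the special case. This position is minimal, since a lift of $\gamma$ meets each lift of $c_\beta$ only once. Hence
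\begin{equation}\label{eq:dim}
\dim \HF(c_\beta,\gamma) = 2\,w(\gamma)\,d(\alpha,\beta) \qquad (\alpha \ne \beta).
\end{equation}

\begin{lemma}\label{lem:squares}
Let $L$ be $L_+$ or $L_-$, with filling slope $\beta \in \{1,-1\}$, and let $\gamma \in \HFT(T)$ have slope $\alpha$. Then
$$\chi\big(\HF(c_\beta,\gamma)\big) = (1-t_1)(1-t_2)\,g_\gamma$$
for a Laurent polynomial $g_\gamma$ with $\|g_\gamma\| \le \frac12 w(\gamma)\, d(\alpha,\beta)$.
\end{lemma}

\begin{proof}
If $\alpha = \beta$, then $\gamma$ can be made disjoint from $c_\beta$ when it is special, and is homotopic to $c_\beta$ when it is rational. In both cases the Euler characteristic is zero by Theorem~\ref{thm:zib}(c).

Assume $\alpha \ne \beta$. Call a set of four intersection points a {\it square} if they have the same $\delta$--grading and their Alexander gradings form a translate of $\{0,1\}^2$. A square contributes $\pm \dim E_\gamma \cdot (1-t_1)(1-t_2)$ times a monomial to the Euler characteristic. By~\eqref{eq:dim}, it suffices to partition $\gamma \cap c_\beta$ into squares.

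Let $a$ and $b$ be the ends of $e$, and let $u, v \in \Z^2$ be the classes of counterclockwise loops about them. Each is a meridian of $L$, up to sign. A cross arc $\rho$ divides $N$ into two once-punctured disks. Between consecutive visits to $\rho$, the curve $\gamma$ passes alternately around $a$ and around $b$, each time forming a once-punctured bigon with $\rho$. By Theorem~\ref{thm:zib}(d), all points of $\gamma \cap \rho$ have the same $\delta$--grading. With a suitable direction and starting point on $\gamma$, and after exchanging $a$ and $b$ if necessary, the successive changes in their Alexander gradings are $u,v$ if $\gamma$ is rational, and
$$\underbrace{u,\,v,\,\ldots,\,u,\,v}_{2n},\ \underbrace{-u,\,-v,\,\ldots,\,-u,\,-v}_{2n}$$
if $\gamma$ is special. There are two cases.
\smallskip

\noindent{\bf Case I.} The punctures $a$ and $b$ lie on different components of $L$. Then $u$ and $v$ are the two standard basis vectors, up to sign and order. The changes must add to zero, so $\gamma$ is special. Relative to the starting point, the Alexander gradings on $\gamma \cap \rho$, listed with multiplicity, are
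$$k(u+v) + \{0,\ u,\ v,\ u+v\}, \qquad 0 \le k < n.$$
Thus the points on each cross arc form $n$ squares.
\smallskip

\noindent{\bf Case II.} The punctures $a$ and $b$ lie on the same component, say $K_1$. Each point of $\gamma \cap \rho$ is a corner of exactly one of the bigons around $a$ described above. This divides $\gamma \cap \rho$ into pairs whose Alexander gradings differ by $\pm(1,0)$.

The curve $c_\beta$ separates the two punctures on $K_1$ from the two on $K_2$. We may therefore draw it as the boundary of a thin neighborhood $N'$ of the straight arc $e'$ of slope $\beta$ joining the punctures on $K_2$. The cross arcs then come in adjacent pairs $\rho, \rho'$, one pair for each point of $e \cap e'$. The strands of $\gamma$ that cross $N'$ from $\rho$ to $\rho'$ are parallel, and each cuts off from $N'$ a once-punctured bigon containing a fixed end of $e'$. These strands give a bijection $\gamma \cap \rho \to \gamma \cap \rho'$ that preserves $\delta$ and shifts $A$ by a fixed vector $\pm(0,1)$. Each pair on $\rho$, together with its image on $\rho'$, is a square.
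\end{proof}

\begin{theorem}\label{thm:norm}
If the knots $K$ and $J$ are related by a smoothing, then the associated links satisfy
$$\|\Delta_{L_\pm}\| \le \frac{\rk(K)+\rk(J)}{2}.$$
\end{theorem}

\begin{proof}
Let $p_\gamma/q_\gamma$ be the slope of $\gamma$, in lowest terms. Theorem~\ref{thm:zib}(b) and~\eqref{eq:dim} give
$$\rk(K) \ge \sum_\gamma w(\gamma)|p_\gamma|, \qquad \rk(J) \ge \sum_\gamma w(\gamma)|q_\gamma|.$$
By~\eqref{eq:euler} and Lemma~\ref{lem:squares}, the polynomial $\Delta_{L_\pm}$ equals $\sum g_\gamma$, up to sign and a monomial. Finally, $d(p_\gamma/q_\gamma, \pm1) \le |p_\gamma|+|q_\gamma|$, so $\sum \|g_\gamma\| \le \frac12(\rk(K)+\rk(J))$.
\end{proof}

\section{Chiral smoothings and L--space knots}\label{sec:lspace}

We now take $J$ to be the mirror image of $K$. Then $\rk(J) = \rk(K)$, $a_2(J) = a_2(K)$ and $\sigma(J) = -\sigma(K)$. Lemma~\ref{lem:a2} becomes
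\begin{equation}\label{eq:chiral}
a_2(K) = a_2(K_1) + a_2(K_2) + \frac{\ell(\ell-1)}{4}.
\end{equation}

\begin{theorem}\label{thm:obstruction}
Suppose that $K$ supports a chiral smoothing, and let $s = |\sigma(K)|$. Then $s \equiv 0 \bmod 4$ and $\rk(K) \ge s+1$. If $\rk(K) = s+1$, then $4a_2(K) \ge s(s-1)$.
\end{theorem}

\begin{proof}
Replacing $K$ by its mirror image if necessary, assume $\sigma(K) = -s$. By Lemma~\ref{lem:lk}, $\ell \in \{s, s+1\}$, and one of the two links $L_\pm$ has linking number $s$. Call it $L$. By~\eqref{eq:chiral}, $4$ divides $\ell(\ell-1) = s(s\pm1)$. Since $s$ is even, $4$ divides $s$.

Theorem~\ref{thm:norm} gives
$$s = \Delta_L(1,1) \le \|\Delta_L\| \le \rk(K).$$
The rank is odd, so $\rk(K) \ge s+1$.

Suppose equality holds. If $s=0$, then $\Delta_K = 1$ and $a_2(K)=0$. Otherwise, note that $\|\Delta_L\| - \Delta_L(1,1) \le 1$, while a negative coefficient would contribute at least $2$ to this difference. So $\Delta_L$ has no negative coefficient. Lemma~\ref{lem:positive} and~\eqref{eq:chiral} give $4a_2(K) \ge \ell(\ell-1) \ge s(s-1)$.
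\end{proof}

By an {\it L--space knot} we mean a knot with a positive surgery that is an L--space. Positive torus knots are examples. For such a knot, $\rk(K)$ is the number of nonzero terms of $\Delta_K$~\cite{OS1}.

\begin{corollary}\label{cor:lspace}
If an L--space knot $K$ supports a chiral smoothing and $s = |\sigma(K)|$, then
$$s \equiv 0 \bmod 4, \qquad \rk(K) = s+1, \qquad 4a_2(K) \ge s(s-1).$$
\end{corollary}

\begin{proof}
It remains to show that $\rk(K) \le s+1$. Let $\upsilon(K) = \Upsilon_K(1)$, an additive integer invariant. Livingston~\cite{Liv} observed that a chiral smoothing forces $\upsilon(K) = \sigma(K)/2$. Indeed, $K \cs K$ bounds a M\"obius band in $B^4$, so $|2\upsilon(K) - \sigma(K)| \le 1$ by~\cite[Theorem 1.2]{OSS2}.

Write $\Delta_K = \sum_{k=0}^{2m} (-1)^k t^{n_k}$ with $n_0 > \cdots > n_{2m}$, so that $\rk(K) = 2m+1$. Put $d_k = n_{k-1}-n_k \ge 1$. According to~\cite[Theorem 6.2]{OSS1},
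$$\upsilon(K) = \max_{0 \le i \le m} \big( -2(d_1+d_3+\cdots+d_{2i-1}) - n_{2i} \big).$$
The symmetry of $\Delta_K$ gives $n_0 = d_2+d_4+\cdots+d_{2m}$. The term with index $i$ is therefore
$$-(d_1+d_3+\cdots+d_{2i-1}) - (d_{2i+2}+d_{2i+4}+\cdots+d_{2m}),$$
which is at most $-m$. Hence $s = 2|\upsilon(K)| \ge 2m$.
\end{proof}

The inequality is sharp: $T(2,5)$ has $s=4$ and $a_2 = 3$.

\section{Torus knots $T(p,q)$}\label{sec:torus}

Let $2 \le p < q$ be relatively prime. We use two classical formulas. The first is
\begin{equation}\label{eq:a2torus}
24\,a_2(T(p,q)) = (p^2-1)(q^2-1).
\end{equation}
The second computes the Levine-Tristram signature $\sigma_\omega$ at $\omega = e^{2\pi i x}$, where $0<x<1$ and $\omega$ is not a root of the Alexander polynomial~\cite{Lit}. If $\Sigma = \{ i/p + j/q : 0<i<p,\ 0<j<q\}$, then
\begin{equation}\label{eq:sig}
\sigma_\omega(T(p,q)) = \big|\Sigma \setminus (x,x+1)\big| - \big|\Sigma \cap (x,x+1)\big|.
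\end{equation}

\subsection{Reduction to two knots}

Set $\kappa_p = p/2$ for even $p$, and $\kappa_p = (p^2-1)/2p$ for odd $p$.

\begin{lemma}\label{lem:sigbound}
$-\sigma(T(p,q)) \ge \kappa_p(q-1)$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is symmetric about $1$. So~\eqref{eq:sig} gives $-\sigma = (p-1)(q-1) - 4M$, where $M$ is the number of elements of $\Sigma$ less than $1/2$. Explicitly,
$$M = \sum_k \left\lfloor \frac{qk}{2p} \right\rfloor,$$
where $k$ runs over the positive integers among $p-2, p-4, \ldots$. The remainders of the numbers $qk$ modulo $2p$ are positive and distinct. They all have the same parity, and they are even when $p$ is even. Their sum is therefore at least $\sum k = \lfloor (p-1)^2/4 \rfloor$. Thus $M \le \frac{q-1}{2p}\lfloor (p-1)^2/4 \rfloor$, which is the stated bound.
\end{proof}

\begin{lemma}\label{lem:two}
If $T(p,q)$ supports a chiral smoothing, then $(p,q)$ is $(2,5)$ or $(3,7)$.
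\end{lemma}

\begin{proof}
Corollary~\ref{cor:lspace} and~\eqref{eq:a2torus} give $6s(s-1) \le (p^2-1)(q^2-1)$. By Lemma~\ref{lem:sigbound},
$$6\kappa_p\big(\kappa_p(q-1)-1\big) \le (p^2-1)(q+1).$$
For $p = 2$, $3$ and $4$, this says $q \le 5$, $q \le 10$ and $q \le 5$, respectively. For $p \ge 5$ we have $6\kappa_p \ge 3(p^2-1)/p$ and $\kappa_p/p \ge 12/25$. Hence $\frac{36}{25}(q-1) - \frac35 \le q+1$, and $q \le 6$. Nine knots remain.
$$
\begin{array}{c|ccccccccc}
(p,q) & (2,3) & (2,5) & (3,4) & (3,5) & (3,7) & (3,8) & (3,10) & (4,5) & (5,6)\\ \hline
s & 2 & 4 & 6 & 8 & 8 & 10 & 14 & 8 & 16\\
\rk & 3 & 5 & 5 & 7 & 9 & 11 & 13 & 7 & 9
\end{array}
$$
Only $(2,5)$ and $(3,7)$ satisfy both $s \equiv 0 \bmod 4$ and $\rk = s+1$.
\end{proof}

\subsection{The knot $T(3,7)$}

Here $s=8$ and $a_2 = 16$, so Corollary~\ref{cor:lspace} gives no contradiction. However, it leaves few possibilities for the Conway polynomial of $L_+$, and these can be tested at the roots of $\Delta_K$.

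\begin{lemma}\label{lem:sign}
Suppose that the knot $K$ is the oriented smoothing of a crossing in a two-component link $L$, and let $f(t) = \Delta_L(t,t)$. At a simple root $\omega$ of $\Delta_K$ on the unit circle, $\sigma_\omega(K)$ is odd and is the average of the values on the two sides of $\omega$. There is a sign $\epsilon$ such that, for all such roots,
$$\epsilon\,(-1)^{(\sigma_\omega(K)+1)/2} f(\omega) \ge 0.$$
\end{lemma}

\begin{proof}
Seifert's algorithm provides a Seifert matrix $V$ for $K$, of size $2h$, and a Seifert matrix $V'$ for $L$ obtained from $V$ by adding a row and a column. For $\omega = e^{i\theta}$ with $0<\theta<2\pi$, the Hermitian matrix
$$G = -i\big(e^{i\theta/2}V - e^{-i\theta/2}V^T\big)$$
has signature $\sigma_\omega(K)$ and determinant $\pm\Delta_K(\omega)$. The corresponding matrix $G'$ for $V'$ has determinant $\pm 2\sin(\theta/2)f(\omega)$, with a sign independent of $\theta$.

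At a simple root, exactly one eigenvalue of $G$ vanishes, and it changes sign there. This proves the first claim. Diagonalize $G$ at the root by a unitary change of basis. Expanding the determinant gives $\det G' = -|y|^2 P$, where $P$ is the product of the nonzero eigenvalues of $G$, and $y$ is the entry of the added column corresponding to the kernel of $G$. The number of negative factors of $P$ is $h - (\sigma_\omega(K)+1)/2$, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:37}
The knot $K = T(3,7)$ does not support a chiral smoothing.
\end{lemma}

\begin{proof}
Suppose that it does. Writing $P_k = t^k+t^{-k}$, we have
$$\Delta_K = \Delta_J = P_6 - P_5 + P_3 - P_2 + 1.$$
The proof of Theorem~\ref{thm:obstruction} shows that $\ell \in \{8,9\}$ and $\ell(\ell-1) \le 4a_2(K) = 64$. So $\ell = 8$, and $\Delta_{L_+}$ has no negative coefficient. By~\eqref{eq:chiral}, $a_2(K_1)+a_2(K_2) = 2$.

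Let $f = \Delta_{L_+}(t,t)$ and $f^* = \Delta_{L_+}(t,t^{-1})$. Both are symmetric, with integer exponents and nonnegative coefficients adding to $8$. We also have $\Delta_{L_-}(1,1) = 7$, and $\|\Delta_{L_-}\| \le 9$ by Theorem~\ref{thm:norm}. Hence each of the symmetric polynomials $\Delta_{L_-}(t,t^{\pm1})$ has at most one negative coefficient, which can only be its constant term. By~\eqref{eq:skein}, both $f$ and $f^*$ contain $P_6$ and $P_3$. That is,
$$f = P_6+P_3+P_a+P_b, \qquad f^* = P_6+P_3+P_{a^*}+P_{b^*}$$
for integers $0 \le a \le b$ and $0 \le a^* \le b^*$.

Since $(x+y)^2+(x-y)^2 = 2x^2+2y^2$, Equation~\eqref{eq:moment} gives
$$\mu(f)+\mu(f^*) = 2\mu\big(\Delta_{L_+}(t,1)\big) + 2\mu\big(\Delta_{L_+}(1,t)\big) = 2(42+42+16\cdot2) = 232.$$
Therefore $a^2+b^2+(a^*)^2+(b^*)^2 = 26$. The rest of the argument applies equally to $(K,f)$ and to $(J,f^*)$, since $-f^*$ is the polynomial of $L_+$ with $K_2$ reversed. So assume that $a^2+b^2 \le 13$; in particular, $b \le 3$.

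Let $\zeta = e^{2\pi i/21}$. The numbers $\zeta, \zeta^2, \zeta^4$ are the first three roots of $\Delta_K$ on the upper half circle, and they are simple. By~\eqref{eq:sig}, the signatures of $K$ at these roots are $-1,-3,-5$, and those of $J$ are $1,3,5$. The values we need, rounded to three places, are as follows.
$$
\begin{array}{c|ccccc}
 & P_0 & P_1 & P_2 & P_3 & P_6+P_3\\ \hline
\zeta & 2 & 1.911 & 1.652 & 1.247 & 0.802\\
\zeta^2 & 2 & 1.652 & 0.731 & -0.445 & -2.247\\
\zeta^4 & 2 & 0.731 & -1.466 & -1.802 & -0.555
\end{array}
$$
The first row shows that $f(\zeta)>0$. Lemma~\ref{lem:sign} then requires $f(\zeta^2) \le 0$ and $f(\zeta^4) \ge 0$. If $a \le 1$ and $b \le 2$, then
$$f(\zeta^2) > -2.25+1.65+0.73 > 0.$$
Otherwise $b = 3$ or $a=b=2$, and
$$f(\zeta^4) < -0.55+2-1.80 < 0.$$
Either case is a contradiction.
\end{proof}

Lemmas~\ref{lem:two} and~\ref{lem:37}, together with Zekovi\'c's example~\cite{Zek}, prove the main theorem.

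\begin{theorem}\label{thm:torus}
Let $2 \le p<q$ be relatively prime. The torus knot $T(p,q)$ supports a chiral smoothing if and only if $(p,q) = (2,5)$.
\end{theorem}

\section{Algebraic knots and further examples}\label{sec:further}

\subsection{Algebraic knots}

An algebraic knot is the link of an irreducible plane curve singularity. A nontrivial one is obtained from $T(p_1,q_1)$, with $2 \le p_1<q_1$, by forming successive $(p_i,q_i)$--cables with $p_i \ge 2$ and $q_i > p_i\,p_{i-1}q_{i-1}$; see~\cite{EN}. These are L--space knots~\cite{Hed}.

\begin{theorem}\label{thm:algebraic}
The only nontrivial algebraic knot that supports a chiral smoothing is $T(2,5)$.
\end{theorem}

\begin{proof}
If $K$ is the $(p,q)$--cable of $C$, the satellite formulas for the Alexander polynomial and the signature~\cite{Lit} give
$$a_2(K) = p^2a_2(C) + a_2(T(p,q)), \qquad
\sigma(K) = \sigma(T(p,q)) + \begin{cases} \sigma(C), & p \text{ odd},\\ 0, & p \text{ even}.\end{cases}$$
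We claim that an algebraic knot $K$ whose last pair is $(p,q)$ satisfies
$$24\,a_2(K) \le p^2(q^2-1), \qquad -\sigma(K) \ge \kappa_p(q-1).$$
For torus knots this follows from~\eqref{eq:a2torus} and Lemma~\ref{lem:sigbound}. If it holds for $C$, with last pair $(p',q')$, then $\sigma(C) \le 0$ and $24p^2a_2(C) \le (pp'q')^2 \le q^2-1$. The claim for $K$ follows.

If $K$ supports a chiral smoothing, Corollary~\ref{cor:lspace} now gives
$$6\kappa_p\big(\kappa_p(q-1)-1\big) \le p^2(q+1).$$
For $p=2$ this says $q \le 8$. For $p \ge 3$ we have $\kappa_p/p \ge 4/9$, so $\frac83\big(\frac49(q-1)-\frac13\big) \le q+1$, and $q \le 16$. In both cases $q<6p$. An algebraic knot with more than one pair has $q > pp'q' \ge 6p$. Thus $K$ is a torus knot, and Theorem~\ref{thm:torus} applies.
\end{proof}

\subsection{Smoothing distance}

For an arbitrary pair of knots, Lemma~\ref{lem:lk} and Theorem~\ref{thm:norm} give the following at once.

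\begin{corollary}
If $K$ and $J$ are related by a smoothing, then $|\sigma(K)-\sigma(J)| \le \rk(K)+\rk(J)$.
\end{corollary}

\begin{example}
If $p$ is odd and $q \equiv \pm2 \bmod p$, then a single pinch move, which is a smoothing, unknots $T(p,q)$; see~\cite{JVC}. Two smoothings therefore convert such a knot into its mirror image. By Theorem~\ref{thm:torus}, two are required unless the knot is trivial or is $T(2,5)$. This determines the smoothing distance to the mirror image for all torus knots of braid index two or three.
\end{example}

\subsection{Other L--space knots}

\begin{example}
For $m \ge 4$, the pretzel knot $P(-2,3,2m-1)$ is a hyperbolic L--space knot~\cite{OS1}. Its Alexander polynomial is
$$P_{m+1} - P_m + \sum_{|i| \le m-2} (-1)^{m-i}t^i,$$
so $\rk = 2m+1$ and $a_2 = (m^2+m+4)/2$. Corollary~\ref{cor:lspace} would require $s=2m$ and $m^2+m+4 \ge m(2m-1)$, which fails for $m \ge 4$. None of these knots supports a chiral smoothing.
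\end{example}

\begin{example}
The $(2,9)$--cable of $T(2,3)$ is an L--space knot~\cite{Hed} that is not algebraic. It has $\Delta = P_6-P_5+P_2-P_1+1$, $s=8$ and $a_2 = 14$, so it satisfies all three conditions of Corollary~\ref{cor:lspace}. The argument of Lemma~\ref{lem:37} still applies. A chiral smoothing would have $\ell=8$, $a_2(K_1)+a_2(K_2) = 0$ and $\mu(f)+\mu(f^*) = 168$. One of $f$ and $f^*$ would then be $P_6+P_2+P_a+P_b$ with $a, b \le 1$. This polynomial is positive at both $e^{\pi i/9}$ and $e^{\pi i/6}$. These are simple roots of $\Delta$ at which the signatures are $-1$ and $-3$, contradicting Lemma~\ref{lem:sign}.
\end{example}

The last example shows that Corollary~\ref{cor:lspace} alone cannot settle the question for all L--space knots. We do not know whether $T(2,5)$ is the only nontrivial L--space knot that supports a chiral smoothing.

\begin{thebibliography}{99}

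\bibitem{AK}
T.~Abe and T.~Kanenobu.
\newblock Unoriented band surgery on knots and links.
\newblock {\em Kobe J. Math.}, 31(1-2):21--44, 2014.

\bibitem{EN}
D.~Eisenbud and W.~Neumann.
\newblock {\em Three-dimensional link theory and invariants of plane curve singularities}, volume 110 of {\em Ann. of Math. Studies}.
\newblock Princeton University Press, 1985.

\bibitem{Har}
R.~Hartley.
\newblock The Conway potential function for links.
\newblock {\em Comment. Math. Helv.}, 58:365--378, 1983.

\bibitem{Hed}
M.~Hedden.
\newblock On knot Floer homology and cabling. II.
\newblock {\em Int. Math. Res. Not. IMRN}, (12):2248--2274, 2009.

\bibitem{HNT}
J.~Hoste, Y.~Nakanishi, and K.~Taniyama.
\newblock Unknotting operations involving trivial tangles.
\newblock {\em Osaka J. Math.}, 27(3):555--566, 1990.

\bibitem{IJ}
K.~Ichihara and I.~D. Jong, with an appendix by H.~Masai.
\newblock Cosmetic banding on knots and links.
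\newblock {\em Osaka J. Math.}, 55(4):731--745, 2018.

\bibitem{Ito}
T.~Ito.
\newblock Errata: A note on orientation-reversing distance one surgeries on non-null-homologous knots.
\newblock arXiv:2311.08676.

\bibitem{JVC}
S.~Jabuka and C.~A. Van~Cott.
\newblock On a nonorientable analogue of the Milnor conjecture.
\newblock {\em Algebr. Geom. Topol.}, 21:2571--2625, 2021.

\bibitem{Kan}
T.~Kanenobu.
\newblock An evaluation of the first derivative of the $Q$ polynomial of a link.
\newblock {\em Kobe J. Math.}, 5:179--184, 1988.

\bibitem{LMZ}
T.~Lidman, A.~H. Moore, and C.~Zibrowius.
\newblock L-space knots have no essential Conway spheres.
\newblock {\em Geom. Topol.}, 26:2065--2102, 2022.

\bibitem{Lit}
R.~A. Litherland.
\newblock Signatures of iterated torus knots.
\newblock In {\em Topology of low-dimensional manifolds}, volume 722 of {\em Lecture Notes in Math.}, pages 71--84. Springer, 1979.

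\bibitem{Liv}
C.~Livingston.
\newblock Chiral smoothings of knots.
\newblock {\em Proc. Edinb. Math. Soc.}, 63(4):1048--1061, 2020. arXiv:1809.07619.

\bibitem{Man}
C.~Manolescu.
\newblock An unoriented skein exact triangle for knot Floer homology.
\newblock {\em Math. Res. Lett.}, 14:839--852, 2007.

\bibitem{MV}
A.~H. Moore and M.~Vazquez.
\newblock A note on band surgery and the signature of a knot.
\newblock {\em Bull. Lond. Math. Soc.}, 52:1191--1208, 2020.

\bibitem{Mur}
K.~Murasugi.
\newblock On the signature of links.
\newblock {\em Topology}, 9:283--298, 1970.

\bibitem{OSS1}
P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o.
\newblock Concordance homomorphisms from knot Floer homology.
\newblock {\em Adv. Math.}, 315:366--426, 2017.

\bibitem{OSS2}
P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o.
\newblock Unoriented knot Floer homology and the unoriented four-ball genus.
\newblock {\em Int. Math. Res. Not. IMRN}, (17):5137--5181, 2017.

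\bibitem{OS1}
P.~Ozsv\'ath and Z.~Szab\'o.
\newblock On knot Floer homology and lens space surgeries.
\newblock {\em Topology}, 44:1281--1300, 2005.

\bibitem{OS2}
P.~Ozsv\'ath and Z.~Szab\'o.
\newblock Holomorphic disks, link invariants and the multi-variable Alexander polynomial.
\newblock {\em Algebr. Geom. Topol.}, 8:615--692, 2008.

\bibitem{WY}
Z.~Wu and J.~Yang.
\newblock Surgeries between lens spaces of type $L(n,1)$ and the Heegaard Floer $d$-invariant.
\newblock arXiv:2504.02325.

\bibitem{Yang}
J.~Yang.
\newblock Distance one surgeries on the lens space $L(n,1)$.
\newblock arXiv:2108.06199.

\bibitem{Zek}
A.~Zekovi\'c.
\newblock Computation of Gordian distances and $H_2$-Gordian distances of knots.
\newblock {\em Yugosl. J. Oper. Res.}, 25(1):133--152, 2015.

\bibitem{Zib1}
C.~Zibrowius.
\newblock Peculiar modules for 4-ended tangles.
\newblock {\em J. Topol.}, 13:77--158, 2020. arXiv:1712.05050.

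\bibitem{Zib2}
C.~Zibrowius.
\newblock On symmetries of peculiar modules, or $\delta$-graded link Floer homology is mutation invariant.
\newblock {\em J. Eur. Math. Soc.}, 25:2949--3006, 2023. arXiv:1909.04267.

\end{thebibliography}

\end{document}
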